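\documentclass[12pt]{article}
\usepackage[margin=85pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lc}{lc}

\title{\bf D-brane probes of cDV threefolds\\ via spectral-curve superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which isolated compound Du Val (cDV) threefold singularities are probed by a quiver gauge theory with a single-trace superpotential, and we give that superpotential in closed form. The quiver is obtained by collapsing blocks of an affine Dynkin diagram, and each block contributes a term read off from the spectral curve of its Higgs field. The construction covers non-abelian blocks, E-type fibers and arbitrary base changes. We prove that it reproduces the threefold and that it yields the F-term algebra of every probe theory. As applications, we treat all simple flops of length three to six, show that probe theories with one gauge node form exactly five families, and exhibit singularities that have no probe theory.
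\end{abstract}

\tableofcontents

\section{Introduction}

A D-brane at a Calabi--Yau singularity recovers the geometry from the F-terms of a quiver gauge theory. In the toric case the quiver and superpotential can be read off from a dimer model \cite{dimers}. Most compound Du Val (cDV) singularities, which are one-parameter families of deformed ADE surfaces, are not toric.

For families without monodromy the superpotential was found by Cachazo, Katz and Vafa \cite{CKV}, see also \cite{QB}. Monodromic examples with one exceptional curve appear in \cite{CKV,AM}. Karmazyn \cite{Kar} presented the universal flops of all six lengths by quivers with relations, and integrated the relations to superpotentials in examples. Brown and Wemyss \cite{BW} have recently classified single-curve flops through the potential on the curve alone; a presentation of the full quiver algebra is on their list of remaining problems. When a small resolution exists, a formal superpotential is known to exist \cite{VdB1,VdB3}, but that result provides no formula.

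The closest earlier work is by Collinucci, Moleti and Valandro \cite{CMV}. They encode the family in a Higgs field $\Phi(w)$, deform the ADE quiver on a D2-brane by monopole operators, and collapse the affected nodes by mirror symmetry. Their prescription is carried out for abelian blocks in types A and D. It rests on an assumed dependence on a center-of-mass scalar and is checked in examples. One example, the $(A_2,D_4)$ threefold, has no small resolution. This leaves two questions: what is the theory in general, and which singularities have one?

We answer both for isolated cDV singularities. Color some nodes of the affine Dynkin diagram, and call the connected colored subdiagrams \emph{blocks}. If a block is a chain, write the spectral curve of its Higgs field as $w=p(x)$. The block is then replaced by a matrix $\M$ of mesons with superpotential
\begin{equation}\label{WA}
W_{\rm block}=\Tr\left[\int_0^{\M}p(x)\,dx-\Psi\M\right],
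\end{equation}
where $\Psi$ collects the adjoint fields of the neighboring nodes. The ranks in the chain and the points where it is attached are arbitrary. Only one other block is ever needed, a $D_4$ inside $E_8$, and we give its superpotential too.

Theorem~\ref{thm1} states that these theories probe the intended threefold. Theorem~\ref{thm2} states that there are no others, up to isomorphism of the F-term algebra. Together they reduce the existence question to a finite check on the eigenvalues of $\Phi(w)$. For instance, the $U(2)$ theory of \cite{CMV} belongs to the first of exactly five single-node families, with gauge groups $U(2),\dots,U(6)$. The threefold $x^2+y^3+z^5+w^k=0$ has a $U(5)$ probe theory for $k=6$ and no probe theory for $7\le k\le29$.

Several ingredients have precedents. Collapsing nodes by keeping only the paths between the remaining ones goes back to \cite{CKV,Kar}, and the Weyl invariance of this operation to \cite{Lus}. For a chain attached at one end, \eqref{WA} has the form found in \cite{CKV}. The matrix $\M$ parametrizes the slice that describes type A quiver varieties \cite{Maf,MVy}; we need that description for path algebras and prove it directly. Similar trace potentials occur for branes in topological minimal models \cite{HLL}. The use of alcoves in Section~\ref{sec:complete} follows the picture of \cite{Tits}.

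Our statements concern F-term algebras near the singular point. We do not derive the three-dimensional duality that would remove a non-abelian block dynamically, and no proof relies on one.

Section~\ref{sec:probe} defines probe theories and Section~\ref{sec:blocks} solves the two building blocks. Section~\ref{sec:cdv} collects the geometric input. The two theorems are proved in Section~\ref{sec:main} and applied in Sections~\ref{sec:flops} and~\ref{sec:nonres}. Section~\ref{sec:concl} lists open problems.

\section{Quiver theories probing CY threefolds}\label{sec:probe}

Let $X=\operatorname{Spec}R$ be the formal germ of an isolated cDV singularity, and let $U$ be the complement of the singular point. Take a finite quiver and a superpotential $W$ that is a formal sum of closed paths of length at least two. Its \emph{F-term algebra} $A$ is the completed path algebra modulo the closed ideal generated by the derivatives of $W$. We call this a \emph{probe theory} for $X$ if
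\begin{enumerate}
\item[(P1)] the center of $A$ is $R$, and $A$ is a finitely generated reflexive $R$-module;
\item[(P2)] over $U$, the algebra $A$ is a bundle of matrix algebras (an Azumaya algebra).
\end{enumerate}
Reflexivity means that the chiral operators are exactly those obtained by extension from $U$. Condition (P2) means that a brane on $U$ has no moduli besides its position. The projector $e_v$ on a node has a constant rank $n_v$ in the matrix algebras, and $n$ branes have gauge group $\prod_vU(n\,n_v)$. The same data apply to D3-branes and to their reduction to D2-branes.

These conditions imply that the Higgs branch of one brane, as a reduced space, is $X$. Its points are the semisimple representations of dimension $(n_v)$. There is exactly one over each point of $U$ by (P2), and one over the origin, where all arrows vanish. The map to $X$ is finite because traces of paths are integral over $R$. A finite bijection onto a normal variety is an isomorphism.

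\begin{lemma}\label{smooth}
The F-term algebra of a probe theory is Cohen--Macaulay over $R$ and has global dimension three. Every $A$-module that is maximal Cohen--Macaulay over $R$ is projective.
\end{lemma}

\begin{proof}
Let $S_v$ be the simple module at $v$. The arrows, the second derivatives of $W$ and the arrows again form a complex
\[
0\to Ae_v\to\bigoplus Ae_{v'}\to\bigoplus Ae_{v''}\to Ae_v\to S_v\to0 ,
\]
whose last three projective terms begin a resolution of $S_v$ \cite{BIRS}. On the projective terms, $\Hom_A(-,A)$ gives the same complex for right modules.

On either side, the depth of $A$ is the least $i$ such that $\Ext_A^i(S_v,A)\neq0$ for some $v$ \cite{GN}. It is at least two by (P1). The vanishing of $\Ext^0$ and $\Ext^1$ on one side is exactness at the first two terms on the other side. Both complexes are therefore resolutions, so $\Ext^2=0$ and $\Ext^3\ne0$. Hence depth and global dimension equal three. The last claim is the Auslander--Buchsbaum formula for such algebras \cite{IW}.
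\end{proof}

If $A=\End_R(\V)$ for a reflexive module $\V$, it is thus a noncommutative crepant resolution (NCCR) \cite{VdB2}. In general the matrix bundle may have a nontrivial Brauer class on $U$, and $A$ is a twisted NCCR \cite{VdB4}.

\section{Dynkin blocks and their superpotentials}\label{sec:blocks}

Orient the edges of a graph and assign to each a pair of opposite arrows $a,\tilde a$. Paths compose from right to left. Given parameters $\lambda_i$ in a commutative $\C$-algebra, let $\Pi^\lambda$ be the path algebra over that ring modulo the $\mathcal N=4$ relations
\begin{equation}\label{preproj}
\sum_{a\text{ into }i}a\tilde a-\sum_{a\text{ out of }i}\tilde aa=\lambda_i .
\end{equation}
It does not depend on the orientation. To \emph{collapse} some nodes is to pass to $e\Pi^\lambda e$, where $e$ projects on the other nodes.

We label by $\alpha,\beta$ the edges joining a block to the rest of the graph, and orient them inwards, $q_\alpha:v_\alpha\to j_\alpha$. The relations outside the block involve it only through $\tilde q_\alpha q_\alpha$.

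Both blocks are handled in the same way. We first find generators of $e\Pi^\lambda e$ and relations among them, which gives a surjection $C\to e\Pi^\lambda e$ from the algebra $C$ so presented. We then extend an arbitrary $C$-module to a $\Pi^\lambda$-module on which the generators keep their values. Applied to $C$ itself, this proves injectivity. For a $C$-module we write $F=\bigoplus_\alpha F_\alpha$, where $F_\alpha$ is its component at $v_\alpha$. The argument is local, so non-adjacent blocks can be collapsed together.

\subsection{Building block I: chains}

Consider a chain of nodes $1,\dots,k-1$, with arrows $a_j:j\to j+1$ and $b_j=\tilde a_j$. Put
\[
\lambda_j=t_{j+1}-t_j,\qquad P_j(x)=\prod_{i\le j}(x-t_i),\qquad P=P_k .
\]
Introduce mesons $M^{(n)}_{\alpha\beta}:v_\beta\to v_\alpha$ for $0\le n<\min(j_\alpha,j_\beta)$, and set
\begin{equation}\label{Lax}
L_{\alpha\beta}(x)=\delta_{\alpha\beta}\,x^{j_\alpha}-\sum_nM^{(n)}_{\alpha\beta}\,x^n .
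\end{equation}
Every $\psi\in F[x]$ has a unique remainder $[\psi]$ modulo $LF[x]$ whose $\alpha$-component has degree less than $j_\alpha$. Let $\M$ be the companion matrix of $L$, that is, the matrix of $\psi\mapsto[x\psi]$ on remainders.

Explicitly, rows and columns are labeled by $(\alpha,n)$ with $0\le n<j_\alpha$, and $\M=\Sigma+\mathsf M$ has the nonzero entries
\begin{equation}\label{companion}
\Sigma_{(\alpha,n+1),(\alpha,n)}=1,\qquad \mathsf M_{(\alpha,n),(\beta,j_\beta-1)}=M^{(n)}_{\alpha\beta}.
\end{equation}
The only diagonal entries are $m_\alpha=M_{\alpha\alpha}^{(j_\alpha-1)}$.

\begin{lemma}\label{chain}
Collapsing the chain replaces it by the mesons, subject to $P(\M)=0$, and replaces $\tilde q_\alpha q_\alpha$ by $m_\alpha-(t_1+\dots+t_{j_\alpha})$.
\end{lemma}

\begin{proof}
\emph{Generators.} Write $a=\sum a_j$ and $b=\sum b_j$. The relations read $ab-ba+q\tilde q=\lambda_j$ at node $j$. They allow us to move every $a$ to the left of every $b$. Hence all paths through the block are polynomials in the paths $\tilde q_\alpha a^{j_\alpha-l}b^{j_\beta-l}q_\beta$ with $1\le l\le\min(j_\alpha,j_\beta)$.

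Let $\mathsf P_-,\mathsf P,\mathsf P_+$ act at node $j$ as $P_{j-1},P_j,P_{j+1}$, and let $\mathsf P$ act on the index $\alpha$ as $P_{j_\alpha}$. Define
\begin{equation}\label{Ldef}
H=(1-a)^{-1}\mathsf P_-(1-b)^{-1},\qquad L=\mathsf P-\tilde qHq .
\end{equation}
This $L$ has the form \eqref{Lax}. The paths above multiply the monic polynomials $P_{l-1}$, so the mesons are an invertible affine function of them. The coefficient of $x^{j_\alpha-1}$ in $L_{\alpha\alpha}$ gives the stated formula for $\tilde q_\alpha q_\alpha$.

\emph{Relations.} Work with Laurent series in $x^{-1}$. We have
\[
H^{-1}-q\,\mathsf P^{-1}\tilde q=\mathsf P^{-1}(1-a)\,\mathsf P_+(1-b)\,\mathsf P^{-1}.
\]
Indeed, both sides are tridiagonal, with off-diagonal entries $-a_j/P_j$ and $-b_j/P_j$. Their diagonal entries are $(x-t_j+ba-q\tilde q)/P_j$ and $(x-t_{j+1}+ab)/P_j$, which agree. Therefore
\begin{align*}
L^{-1}&=\mathsf P^{-1}+\mathsf P^{-1}\tilde q\,(H^{-1}-q\,\mathsf P^{-1}\tilde q)^{-1}q\,\mathsf P^{-1}\\
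&=\mathsf P^{-1}+\tilde q\,(1-b)^{-1}\mathsf P_+^{-1}(1-a)^{-1}q .
\end{align*}
So $PL^{-1}$ is a polynomial, which is the statement $P(\M)=0$.

\emph{Extension of modules.} Suppose that mesons act on $F$ with $P(\M)=0$. Place at node $j$ the space
\[
V_j=\{\psi\in F[x]:\ \deg\psi_\alpha<\min(j,j_\alpha),\ \ (P/P_j)\psi\in LF[x]\}.
\]
Then $V_0=V_k=0$. For $\psi\in V_j$ let $\lc\psi\in F$ be the coefficient of $x^{j-1}$, and let $\tilde q\psi$ be its part with $j_\alpha=j$. For $f\in F_\alpha$ set
\[
a\psi=[(x-t_{j+1})\psi],\qquad b\psi=\psi-P_{j-1}\lc\psi,\qquad qf=[P_{j_\alpha}f]=(P_{j_\alpha}-L)f .
\]
The reduction in $a\psi$ uses only columns of $L$ with $j_\beta\le j$. In rows with $j_\alpha>j$ these have degree less than $j$. Together with $PF[x]\subset LF[x]$, this shows that the three maps land in $V_{j+1}$, $V_{j-1}$ and $V_{j_\alpha}$, and that $\lc\psi=\tilde q\psi+\lc(a\psi)$. Hence
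\begin{align*}
ba\psi&=[(x-t_{j+1})\psi]-P_j\lc(a\psi),\\
ab\psi&=[(x-t_j)\psi]-P_j\lc(a\psi)-q\tilde q\psi ,
\end{align*}
and \eqref{preproj} holds. Iterating the formula for $\lc\psi$ gives $\tilde q(1-a)^{-1}\psi=\lc\psi$. Induction on $j$ then gives $\tilde qH\psi=\tilde qHb\psi+P_{j-1}\lc\psi=\psi$. Taking $\psi=qf$ shows that \eqref{Ldef} returns the given $L$.
\end{proof}

Now suppose that $P=P(x,w)$ depends on $w$, that $P(x,0)=x^k$, and that $P(0,w)$ has a simple zero. Then $P$ is a unit times $w-p(x)$, where the power series $p$ has order $k$. Add a loop $\Psi_v$ at each outside node, and let $\Psi$ be the diagonal matrix with entry $\Psi_{v_\alpha}$ at $(\alpha,n)$. The superpotential \eqref{WA} is now defined. It has no linear terms, because $\Sigma^{k-1}=0$.

\begin{lemma}\label{chainW}
The F-terms of the mesons in \eqref{WA} are equivalent to $[\Psi,\M]=0$ and $P(\M,\Psi)=0$. The derivative with respect to $\Psi_v$ is $-\sum_{v_\alpha=v}m_\alpha$.
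\end{lemma}

\begin{proof}
The second claim is immediate. The two equations in the first are together equivalent to the vanishing of $Z=p(\M)-\Psi$. Let $\mathfrak s$ be the space of constant matrices supported where $\mathsf M$ is. The F-terms say that $Z$ is orthogonal to $\mathfrak s$ under the trace, and we must deduce $Z=0$.

The $(\beta,\alpha)$ part of the commutant of $\Sigma$ consists of the $\C[x]$-linear maps $\C[x]/x^{j_\alpha}\to\C[x]/x^{j_\beta}$. A basis is $1\mapsto x^{j_\beta-1-n}$ with $0\le n<\min(j_\alpha,j_\beta)$, and it is dual to the positions of the $M^{(n)}_{\alpha\beta}$. So the trace pairs the commutant perfectly with $\mathfrak s$.

Suppose that a constant matrix $Z_0\perp\mathfrak s$ has $[\Sigma,Z_0]\in\mathfrak s$. This commutator is orthogonal to the commutant, so it vanishes. Then $Z_0$ lies in the commutant, so it vanishes too. Thus any $Z_0\perp\mathfrak s$ is a fixed linear function of $[\Sigma,Z_0]$ modulo $\mathfrak s$.

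For our $Z$ we have $[\Sigma,Z]+[\mathsf M,Z]=[\Psi,\mathsf M]$, and the right side is supported on $\mathfrak s$. The entries of $Z$ are therefore linear combinations of the entries of $[\mathsf M,Z]$. By iteration they lie in every power of the arrow ideal, and so they vanish.
\end{proof}

\subsection{Building block II: $D_4$ inside $E_8$}

The $D_4$ subdiagram of affine $E_8$ has two legs, called $\pm$, with one outside edge each. Write the parameters as $t_1\mp t_0$ on these legs, $t_2-t_1$ at the center and $t_3-t_2$ on the third leg. Put $\pi=-t_0t_1t_2t_3$ and
\[
Q(x)=\prod_{i=0}^3(x^2-t_i^2)=x^8+\varrho_2x^6+\varrho_4x^4+\varrho_6x^2+\pi^2 .
\]
We use $2\times2$ matrices indexed by $\pm$, with $\sigma=\operatorname{diag}(1,-1)$. There are six mesons: the entries of two diagonal matrices $B_1,B_3$ and of an off-diagonal matrix $B_2$. Define
\begin{equation}\label{Kdef}
\begin{gathered}
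\K(x)=\sigma x^4+K_1x^3+K_2x^2+K_3x+\pi,\\
K_1=B_1,\qquad K_2=B_2+\tfrac12\sigma(B_1^2+\varrho_2),\qquad K_3=B_3+\tfrac12\sigma[B_1,B_2].
\end{gathered}
\end{equation}

\begin{lemma}\label{D4}
Collapsing the block replaces it by these mesons, subject to $\K(x)\K(-x)=Q(x)$. It replaces $\tilde qq$ by $m+\frac12(t_1+t_2+t_3-t_0\sigma)$, where $m=\frac12\sigma B_1$.
\end{lemma}

\begin{proof}
For general $K_j$, the coefficients of $x^7,x^6,x^5$ in the relation say exactly that the $K_j$ have the form \eqref{Kdef}. We may therefore take all entries of the $K_j$ as generators.

Apply Lemma~\ref{chain} to the center and the third leg. This leaves a matrix $Y$ on the two legs $\pm$, with relations
\begin{equation}\label{Hecke}
P_3(Y)=0,\qquad \sigma Y+Y\sigma=2t_0+2q\sigma\tilde q ,
\end{equation}
where $P_3=(x-t_1)(x-t_2)(x-t_3)$. Moving $\sigma$ past $Y$ shows that the paths through the block are generated by the coefficients of $G(x)=\tilde q(x-Y)^{-1}q$. Put $S(x)=\sigma x+t_0+2xG(x)\sigma$. The second relation gives
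\[
(x-Y)(\sigma x+t_0)=(\sigma x-t_0)(x+Y)-2x\,q\sigma\tilde q .
\]
Multiply by $\tilde q(x-Y)^{-1}$ on the left and $(x+Y)^{-1}q$ on the right. The result is the first of the two equivalent identities
\begin{equation}\label{unitarity}
S(x)G(-x)=G(x)(t_0-\sigma x),\qquad S(x)S(-x)=t_0^2-x^2 .
\end{equation}
Hence $\K=P_3S$ is a polynomial of the stated form and obeys the stated relation. It determines $G$, and its $x^3$ coefficient gives the formula for $\tilde qq$.

Conversely, let $\K$ act on $F$ and define $S$ and $G$ by the same formulas. Then \eqref{unitarity} holds, and $P_3G$ is a polynomial of degree at most two because $\K(0)=t_0P_3(0)$. On $F((x^{-1}))$ put
\[
(\hat\sigma\psi)(x)=\big(t_0\psi(x)-S(x)\psi(-x)\big)/x .
\]
For $f\in F$, the definition and \eqref{unitarity} give
\[
\hat\sigma^2=1,\qquad \hat\sigma x+x\hat\sigma=2t_0,\qquad \hat\sigma(Gf)=G\sigma f,\qquad \hat\sigma f=-\sigma f-2G\sigma f .
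\]
On $x^{-1}F[[x^{-1}]]$ let $\tilde q\psi$ be the coefficient of $x^{-1}$, and set $qf=Gf$ and $Y\psi=x\psi-\tilde q\psi$. The operator $\hat\sigma$ preserves this space and $\tilde q\hat\sigma=\sigma\tilde q$. The identities above then give the second relation in \eqref{Hecke}, with $\hat\sigma$ as the grading. The subspace $\sum_nY^nqF$ is stable under $Y$ and $\hat\sigma$, and $P_3(Y)$ kills it. Finally $\tilde q(x-Y)^{-1}q=G$.
\end{proof}

Now let $\varrho_2,\varrho_4,\varrho_6,\pi\in w\C[[w]]$, and let $\varrho_6$ have a simple zero. By its Newton polygon in $x^2$, the polynomial $Q$ factors as
\[
Q=P(x,w)\,(x^2-g^2\kappa),\qquad P(0,w)=-\kappa(w),\qquad \pi=g\kappa ,
\]
where $g,\kappa\in\C[[w]]$ and $\kappa$ has a simple zero. The spectral curve has two branches. The first, $P=0$, is a graph $w=p(x)$ with $p$ of order six. The second is parametrized by $w=\tilde p(y)$ and $x=\xi(y)$, where $\kappa(\tilde p(y))=y^2$ and $\xi(y)=-y\,g(\tilde p(y))$.

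Evaluate all functions of $w$ at $\Psi$, in the order written, and define
\begin{gather*}
\mathcal D=1+gK_2+g^3\kappa\sigma,\qquad \mathcal O=K_3+g^2\kappa K_1,\qquad \tau=\mathcal D^{-1}\mathcal O,\\
L_0=1,\qquad L_j=\sigma K_j-gL_{j-1}\tau\quad(j=1,2,3).
\end{gather*}
Let $\M$ be the companion matrix of $L=x^3+L_1x^2+L_2x+L_3$. The superpotential has one term for each branch:
\begin{equation}\label{WD}
W_{\rm block}=\frac12\Tr\left[\Psi\M-\int_0^{\M}p(x)\,dx\right]+\frac12\Tr\left[\Psi\,\xi(\tau)-\int_0^\tau\tilde p(y)\,\xi'(y)\,dy\right].
\end{equation}

\begin{lemma}\label{D4W}
Let $\I$ be the closed ideal generated by the $[\Psi,B_j]$ and the coefficients of $\mathcal R(x)=\K(x)\K(-x)-Q(x)$. The F-terms of the mesons in \eqref{WD} generate $\I$. The derivative with respect to $\Psi$ is $-m$ modulo $\I$.
\end{lemma}

\begin{proof}
\emph{The F-terms lie in $\I$.} When $\Psi=w$ is central, $\mathcal R$ is divisible by $x^2$. Modulo $x^2-g^2\kappa$ we have $\K\equiv g\kappa\mathcal D+x\mathcal O$, and hence
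\[
\mathcal R/x^2\equiv\kappa\mathcal D^2-\mathcal O^2+x\,g^{-1}[\mathcal O,\mathcal D].
\]
This is a polynomial identity in $g$ and $\kappa$, so it also holds when $g=0$. Modulo $\I$ we obtain $[\mathcal O,\mathcal D]=0$ and $\tau^2=\kappa$.

It follows that $\K\equiv\mathcal O(x+g\tau)$ and $(x+g\tau)\K(-x)\equiv0$ modulo $x^2-g^2\kappa$. The first congruence shows that $x+g\tau$ divides $\K$ on the right, so $\K=\sigma L\,(x+g\tau)$. The second, inserted in $\K(x)\K(-x)=Q$, shows that $PL^{-1}$ is a polynomial. Thus $\Psi=p(\M)$ and $\Psi=\tilde p(\tau)$ modulo $\I$. The variation of \eqref{WD} through $\M$ and $\tau$ therefore vanishes modulo $\I$. What remains is $-\frac12\Tr[\delta\Psi(L_1+g\tau)]=-\Tr[\delta\Psi\,m]$.

\emph{Six elements generate $\I$.} Let $\mathfrak a$ be the arrow ideal and $\bar\I=\I/(\mathfrak a\I+\I\mathfrak a)$. Write $\mathcal R=\sum R_nx^{8-n}$. Then $R_0=R_1=R_2=R_8=0$, while $R_3=\frac12\sigma[B_1,\varrho_2]$ and $R_7=[K_3,\pi]$. In $\bar\I$, the identity $\mathcal R(x)\K(x)-\K(x)\mathcal R(-x)=[\K,Q]$ becomes
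\[
x^4\big(\mathcal R(x)\sigma-\sigma\mathcal R(-x)\big)=[\K(x),Q(x)].
\]
Commutators with $\Psi^n$ vanish in $\bar\I$ for $n\ge2$, and $\varrho_6$ has a nonzero linear term. The coefficients of $x^3,x^4,x^5$ then give in turn $[K_3,\Psi]=[K_2,\Psi]=[K_1,\Psi]=0$. So the right side vanishes altogether. Hence $\bar\I$ is spanned by the diagonal entries of $R_4,R_6$ and the off-diagonal entries of $R_5$, and $\dim\bar\I\le6$.

\emph{The six F-terms are independent in $\bar\I$.} Setting $\Psi=0$ maps $\I$ into $\mathfrak a^2$, so the quadratic part at $\Psi=0$ is well defined on $\bar\I$. Give $B_j$ weight $j$. At $\Psi=0$ the superpotential starts at weight seven, with a nonzero multiple of $\Tr\M^7$ evaluated at $L_j=\sigma K_j$. The cubic part of this term is proportional to
\[
\Tr(L_1L_3^2+L_2^2L_3)=\Tr\sigma(B_1B_3^2-B_2^2B_3)+\dots
\]
Up to signs and terms of higher weight, its derivatives are the entries of $B_3^2$, $[B_2,B_3]$ and $B_1B_3+B_3B_1-B_2^2$. These are linearly independent. The F-terms thus span $\bar\I$, and they generate $\I$ by Nakayama's lemma.
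\end{proof}

\section{cDV singularities and the Higgs field eigenvalues}\label{sec:cdv}

\subsection{Eigenvalues and monodromy}

Choose $w\in R$ such that $R/w$ is an ADE singularity, of rank $r$ and with Weyl group $\mathcal W$. Then $X$ is obtained from the versal deformation by letting its coefficients $\epsilon_d$ depend on $w$ \cite{KM}. These coefficients are the Casimirs of $\Phi(w)$, labeled by their degrees $d$.

After a base change $w=s^N$, the eigenvalues of $\Phi$ form a power series $\lambda(s)$ in the Cartan subalgebra. It vanishes at $s=0$ and is defined up to $\mathcal W$. Since $X$ is isolated, no root vanishes identically on $\lambda$. The \emph{monodromy} is the unique $\mathsf m\in\mathcal W$ with $\lambda(e^{2\pi i/N}s)=\mathsf m\lambda(s)$.

We write $\lambda_0,\dots,\lambda_r$ for the values on $\lambda$ of the roots in the affine diagram, $\delta_i$ for the Dynkin labels, and $\delta_{\max}$ for the largest label. Thus $\delta_{\max}=1,2,3,4,6$ for $A_r,D_r,E_6,E_7,E_8$. Let $\nu$ denote the order of vanishing, normalized by $\nu(w)=1$. The Casimirs have no common zero other than the origin, so
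\begin{equation}\label{val}
\nu(\lambda)=\min_d\ \nu(\epsilon_d)/d .
\end{equation}
We are free to choose $w$, and the following lemma, proved in Appendix~\ref{app}, identifies a good choice.

\begin{lemma}\label{general}
If $R/w$ has the smallest possible rank, as it does for a general $w$, then $\nu(\lambda)\ge1/\delta_{\max}$.
\end{lemma}

\subsection{The cover without monodromy}

For a $\C[[w]]$-algebra $C$ write $C[s]=C\otimes_{\C[[w]]}\C[[s]]$. Let $R'=R[s]$, with punctured spectrum $U'$. Let $\Lambda^\lambda$ be the completion of $\Pi^\lambda$ for the affine diagram over $\C[[s]]$. We use four known results. A module is called basic if it has no repeated summand.

\begin{enumerate}
\item[(F1)] The ring $R'$ has a small resolution $Y_\lambda$ whose curves are the simple roots. The algebra $\Lambda^\lambda=\End_{R'}(\bigoplus_{i=0}^r\V_i)$ is an NCCR. Here $\V_0=R'$, and $\V_i$ is the module of sections of the tautological bundle of rank $\delta_i$, which has degree one on the $i$th curve and zero on the others \cite{CS,CBH,VdB1,Kar}.

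\item[(F2)] The small resolutions of $R'$ are the $Y_{\mathsf u\lambda}$ with $\mathsf u\in\mathcal W$. The group $\operatorname{Pic}U'=\operatorname{Pic}Y_\lambda$ is the weight lattice, and a generator $\chi$ of the deck group acts on it by $\mathsf m$. Restriction to $s=0$ is reduction modulo the root lattice \cite{Pink,Reid}.

\item[(F3)] Suppose that a complete normal Gorenstein threefold has an NCCR. Then every reflexive module with Cohen--Macaulay endomorphism ring is a summand of a module that gives an NCCR. If $\V$ and $\V'$ both give NCCRs, then $\Hom(\V,\V')$ is a tilting module \cite{IW}. In particular they have the same number of distinct indecomposable summands, and the ranks of these have the same greatest common divisor.

\item[(F4)] A basic $R'$-module that gives an NCCR and has $R'$ as a summand is the module $\bigoplus\V_i$ of one of the small resolutions \cite{Wem}.
\end{enumerate}

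No information is lost on the cover. This too is proved in Appendix~\ref{app}.

\begin{lemma}\label{descent}
Let $C_1,C_2$ be $\C[[w]]$-algebras with $C_1[s]\cong C_2[s]$ over $\C[[s]]$. If this algebra is $s$-adically complete and has no $s$-torsion, then $C_1\cong C_2$.
\end{lemma}

\section{D-brane probing an arbitrary cDV singularity}\label{sec:main}

\subsection{The superpotential}

Divide the affine diagram into a nonempty set $I$ of white nodes and a set $J$ of colored nodes. The extended node may be colored. Let $\mathcal W_J\subset\mathcal W$ be generated by the reflections in the colored roots. We call the coloring \emph{admissible} for $\lambda$ if
\begin{enumerate}
\item[(A1)] $\mathsf m\in\mathcal W_J$, so that the Casimirs of each block are power series in $w$;
\item[(A2)] in each block, the Casimir of highest degree has a simple zero at $w=0$;
\item[(A3)] each block is a chain or the $D_4$ inside affine $E_8$.
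\end{enumerate}
The highest degree is the Coxeter number $h_c$ of the block $c$. By \eqref{val}, condition (A2) says that the component of $\lambda$ along that block has order $1/h_c$.

In each chain we normalize $\sum t_i=0$, so that $P(x,w)$ is the characteristic polynomial of the Higgs field of the block. For a white node put
\begin{equation}\label{eta}
\eta_v=\lambda_v+\sum_{v_\alpha=v}\varpi_{j_\alpha}(\lambda),
\end{equation}
where $\varpi_j$ is the fundamental weight of node $j$ in its own block. In a chain $\varpi_j=-(t_1+\dots+t_j)$, and in $D_4$ we have $\varpi_\pm=\frac12(t_1+t_2+t_3\mp t_0)$. Equation \eqref{eta} projects the root $v$ orthogonally to all colored roots. So $\eta_v$ is $\mathcal W_J$-invariant and lies in $w\C[[w]]$.

The quiver consists of the white nodes, a loop $\Psi_v$ at each, the original arrows between white nodes, and the mesons of all blocks. Let $\mu_v$ be the left side of \eqref{preproj}, summed over edges between white nodes only. The superpotential is
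\begin{equation}\label{W}
\boxed{\;W=\sum_{v\in I}\tr\left[\Psi_v\mu_v-\int_0^{\Psi_v}\eta_v(w)\,dw\right]+\sum_{\rm blocks}W_{\rm block}\;}
\end{equation}
with $W_{\rm block}$ given by \eqref{WA} or \eqref{WD}.

\begin{theorem}\label{thm1}
For every admissible coloring, \eqref{W} defines a probe theory for $X$ with ranks $n_v=\delta_v$. Its F-term algebra satisfies $A[s]\cong e\Lambda^\lambda e$, where $e=\sum_{v\in I}e_v$.
\end{theorem}

\begin{proof}
The F-terms of the arrows between white nodes say that $\sum_v\Psi_v$ commutes with them. By Lemmas~\ref{chainW} and~\ref{D4W}, the F-terms of the mesons say that it commutes with the mesons and that the block relations hold. So $w=\sum_v\Psi_v$ is central. The remaining F-terms are
\[
\mu_v-\sum_{v_\alpha=v}m_\alpha=\eta_v(w).
\]
Lemmas~\ref{chain} and~\ref{D4} give $\tilde q_\alpha q_\alpha=m_\alpha+\varpi_{j_\alpha}$, so this is \eqref{preproj} at the white nodes. After adjoining $s$ we have exactly the presentation of $e\Pi^\lambda e$ from those lemmas. Completing gives $A[s]\cong e\Lambda^\lambda e$.

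By (F1), this algebra is $\End_{R'}(\bigoplus_{v\in I}\V_v)$. It has center $R'$, is finite and Cohen--Macaulay over $R'$, and is Azumaya on $U'$ with ranks $\delta_v$. The center $Z$ of $A$ satisfies $Z[s]\cong R[s]$, so $Z\cong R$ by Lemma~\ref{descent}. The other properties descend along the finite free extension $Z\subset Z[s]$.
\end{proof}

With no colored nodes, \eqref{W} is the superpotential of \cite{CKV}. As a check of the meson term, color one node of affine $A_1$ and take $P=x^2-w$, so that the threefold is smooth. Then $W=\Tr(\frac13\M^3-\Psi\M)$, where $\M$ is a $2\times2$ matrix of adjoints. The field $\Psi$ imposes $M_{22}=-M_{11}$. This leaves $W=\tr M_{11}[M_{12},M_{21}]$, the superpotential of branes on $\C^3$.

\subsection{Completeness}\label{sec:complete}

\begin{theorem}\label{thm2}
Suppose that $\nu(\lambda)\ge1/\delta_{\max}$, as holds for general $w$. The F-term algebra $A$ of any probe theory for $X$ is isomorphic to that of \eqref{W}, for a coloring that is admissible for some $\mathcal W$-translate of $\lambda$. All blocks of this coloring have $h_c\le\delta_{\max}$. In particular, $X$ has a probe theory if and only if such a coloring exists.
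\end{theorem}

\begin{proof}
\emph{Step 1: finding the coloring.} The Brauer class of $A[s]$ on $U'$ extends to $Y_\lambda$ by purity, since the complement is a curve. By proper base change, $H^2(Y_\lambda,\mathbb Z/n)=(\mathbb Z/n)^r$, and this group is generated by line bundles. So $Y_\lambda$ has trivial Brauer group. Hence $A[s]=\End_{R'}(\V)$ for a reflexive module $\V$. This module is basic, because $A[s]$ modulo its radical is a product of copies of $\C$.

By Lemma~\ref{smooth} and (F3), $\V$ is a summand of a basic module $\widetilde\V$ that gives an NCCR and has $r+1$ summands. The quotient $\End(\widetilde\V)/s$ has depth two. It is therefore the endomorphism ring of the reflexive hull of $\widetilde\V/s$, and this hull has $r+1$ distinct indecomposable summands. By the McKay correspondence these are all the indecomposable reflexive modules on the ADE surface. So some summand of $\widetilde\V$ has rank one.

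Twist by the inverse of that summand, which changes no endomorphism ring, and apply (F4). After replacing $\lambda$ by a translate, we get $\V=\bigoplus_{v\in I}\V_v$ and $A[s]=e\Lambda^\lambda e$ for some nonempty $I$. Color the other nodes.

\emph{Step 2: the monodromy.} The deck transformation $\chi$ acts on $A[s]$ and fixes each $e_v$. By the Skolem--Noether theorem, this action comes from isomorphisms $\chi^*\V_v\cong\V_v\otimes\mathcal L$ on $U'$, with one line bundle $\mathcal L$. At $s=0$ the action on the algebra is trivial. There the isomorphism commutes with all endomorphisms, so it trivializes $\mathcal L$. By (F2), $c_1(\mathcal L)$ lies in the root lattice.

By (F1), the slopes $\theta_i=c_1(\V_i)/\delta_i$ are the vertices of the fundamental alcove. Taking first Chern classes gives
\[
\mathsf m\,\theta_v-c_1(\mathcal L)=\theta_v\qquad(v\in I).
\]
An element of the affine Weyl group that fixes these vertices is a product of reflections in the walls containing all of them. These are the colored walls. Taking linear parts gives (A1).

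\emph{Step 3: a vanishing statement.} Write $\Lambda=\Lambda^\lambda$. The module $T=e\Lambda$ is Cohen--Macaulay, so it is projective over $A$ by Lemma~\ref{smooth}. Hence $A[s]\otimes_AT$ is projective over $A[s]$. The map
\[
T\to A[s]\otimes_AT,\qquad y\mapsto\sum_{n=0}^{N-1}s^n\otimes s^{N-1-n}y,
\]
is $A[s]$-linear, and its composite with multiplication is $Ns^{N-1}$. So $s^{N-1}$, acting on $T$, factors through a projective module.

The endomorphisms of $T$ are the right multiplications by $\Lambda$, and $\Hom(T,A[s])=\Lambda e$. In each case both sides are reflexive and agree on $U'$. It follows that $s^{N-1}\in\Lambda e\Lambda$. Consequently
\begin{equation}\label{kill}
s^{N-1}=0\quad\text{in the algebra $\Pi^\lambda$ of every subdiagram }J'\subset J .
\end{equation}
Lemma~\ref{chain}, applied to a single colored node, shows that $e\Lambda^\lambda e$ is unchanged by the reflection at that node. So \eqref{kill} holds for all $\mathcal W_J$-translates of $\lambda$.

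\emph{Step 4: bounds on subdiagrams.} Let $J'\subset J$ be connected of type A or D, with Coxeter number $h'$. Let $\nu'$ be the order of the component of $\lambda$ along $J'$. We claim that
\begin{equation}\label{bound}
(h'-1)\,\nu'<1 .
\end{equation}
For $J'=A_n$, keep the first node and collapse the rest. Lemma~\ref{chain} leaves $\C[[s]]$ modulo $\prod_{l=1}^n(\lambda_1+\dots+\lambda_l)$. This product has order at least $n\nu'$ and divides $s^{N-1}$, which proves the claim.

For $J'=D_n$, keep a spinor node, with root $t_1+t_2$. Collapse the remaining chain, which is attached at its second node. The relation at the kept node sets $m_\alpha=0$, so $L=x^2-y$ for a single meson $y$. Write $\prod_{i=1}^n(x-t_i)=P_{\rm e}(x^2)+xP_{\rm o}(x^2)$. The collapsed algebra is $\C[[s]][y]/(P_{\rm e},P_{\rm o})$, so $s^{N-1}=f_1P_{\rm e}+f_2P_{\rm o}$ for some polynomials $f_1,f_2$ in $y$.

At $y=t_i^2$ we have $P_{\rm e}=-t_iP_{\rm o}$ and $P_{\rm o}=(-1)^{n-1}\prod_{j\ne i}(t_i+t_j)$. Hence $s^{N-1}/\prod_{j\ne i}(t_i+t_j)=f(t_i)$ for all $i$, with a single $f\in\C[[s]][x]$. The divided difference of $xf(x)$ at $t_1,\dots,t_n$ lies in $\C[[s]]$. It equals
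\[
\sum_{i=1}^n\frac{s^{N-1}\,t_i}{\prod_{j\ne i}(t_i^2-t_j^2)} .
\]
By Step 3, the same holds after changing the signs of any even number of the $t_i$. These sign vectors span $\C^n$, so each term lies in $\C[[s]]$ separately. Choosing $t_i$ of order $\nu'$ gives $(2n-3)\nu'\le(N-1)/N$, which is \eqref{bound}.

\emph{Step 5: conclusion.} Since $\nu'\ge\nu(\lambda)\ge1/\delta_{\max}$, the bound gives $h'\le\delta_{\max}\le6$. So $J$ contains no $D_5$, and therefore no larger D diagram and no E diagram. It can contain $D_4$ only in type $E_8$. This proves (A3) and the bound on $h_c$.

Apply \eqref{bound} to a whole block. By \eqref{val}, some Casimir of the block, of degree $d\le h_c$, has order less than $d/(h_c-1)$. That order is a positive integer by (A1). So $d=h_c$ and the order is one, which is (A2). Finally, Theorem~\ref{thm1} and Lemma~\ref{descent} identify $A$ with the F-term algebra of \eqref{W}.
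\end{proof}

The proof used the superpotential of $A$ only through Lemma~\ref{smooth}. It therefore applies to the NCCR of any small resolution \cite{VdB1}, for which \eqref{W} is an explicit presentation.

\begin{corollary}
Let a coloring be admissible, and let $d_I$ be the greatest common divisor of the white labels. Then $X$ has a small resolution if and only if $d_I=1$. A singularity of type $cA$ has a probe theory if and only if it has a small resolution.
\end{corollary}

\begin{proof}
The Brauer class of $A$ is that of $e_vAe_v$, so it is killed by every white label $\delta_v$. If $d_I=1$, then $A$ is an NCCR, and $X$ has a crepant resolution \cite{VdB2}. This resolution is small because $X$ is terminal. Conversely, a small resolution makes the Brauer class trivial, as in Step 1. It also gives an NCCR with a summand of rank one, so $d_I=1$ by (F3). In type A all labels equal one.
\end{proof}

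\subsection{Summary of the algorithm}

\begin{enumerate}
\item Choose a general $w$, and compute the eigenvalues $\lambda$ and the monodromy $\mathsf m$.
\item Test (A1)--(A3) on the finitely many colorings and $\mathcal W$-translates of $\lambda$. If none passes, $X$ has no probe theory.
\item Otherwise, solve the spectral curve of each block for $w$ and form its meson matrix.
\item Assemble \eqref{W}. For $n$ branes the gauge group is $\prod_{v\in I}U(n\delta_v)$.
\end{enumerate}

\section{Simple flops of length 3 to 6}\label{sec:flops}

A simple flop of length $\ell=3,4,5,6$ has general section $E_6,E_7,E_8,E_8$ \cite{KM}, and its NCCR has ranks $1$ and $\ell$. By Theorem~\ref{thm2} there are two white nodes, with these labels. We call their adjoints $\varphi$ and $\Psi$.

One block is the chain $A_{\ell-2}$ that joins the white nodes. Numbering it from the $U(\ell)$ end, \eqref{Lax} becomes
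\[
L(x)=\begin{pmatrix}x-X_0&-h\\-\tilde h&\ x^{\ell-2}-\sum_{n=0}^{\ell-3}y_nx^n\end{pmatrix}.
\]
Here $X_0$ is an adjoint of $U(\ell)$, the fields $h,\tilde h$ are bifundamentals, and the $y_n$ are loops at the other node. Let $\M_0$ be the companion matrix.

For $\ell=3,4,6$ the other blocks are $(A_2,A_2)$, $(A_1,A_3)$ and $(A_1,A_2)$. They are attached at an end, so $\M_1=X_1$ and $\M_2=X_2$ are single adjoints. For $\ell=5$ there is one other block, an $A_4$ attached at its second node, with
\begin{equation}\label{five}
\M_1=\begin{pmatrix}0&Y\\1&X_1\end{pmatrix}.
\end{equation}
Let $U_c=\int p_c$, and let $V=\int\eta$ for the $U(\ell)$ node. Since $\sum_v\delta_v\eta_v=0$, we find
\begin{equation}\label{Wflop}
W=\sum_c\Tr U_c(\M_c)-\tr\Big[\Psi\sum_cX_c+V(\Psi)\Big]-\tr\big[\varphi\,y_{\ell-3}-\ell\,V(\varphi)\big].
\end{equation}
This covers every smooth simple flop of these lengths. All the collapsed nodes here are non-abelian, already for a single brane.

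For $\ell=2$ and a linear base change, \eqref{W} has three cubic meson terms and two mass terms. These are the terms of the single-trace superpotential in \cite{CMV}.

\section{Non-resolvable cDV singularities}\label{sec:nonres}

\subsection{Theories with one gauge node}

Suppose that only one node is white and that $w$ is general. Inspection of the affine diagrams shows that $h_c\le\delta_{\max}$ leaves five cases.
\begin{center}
\begin{tabular}{cccc}
\toprule
gauge group & singularity & blocks & orders of the $U_c$\\
\midrule
$U(2)$ & $cD_4$ & $A_1,A_1,A_1,A_1$ & $3,3,3,3$\\
$U(3)$ & $cE_6$ & $A_2,A_2,A_2$ & $4,4,4$\\
$U(4)$ & $cE_7$ & $A_1,A_3,A_3$ & $3,5,5$\\
$U(5)$ & $cE_8$ & $A_4,A_4$ & $6,6$\\
$U(6)$ & $cE_8$ & $A_1,A_2,A_5$ & $3,4,7$\\
\bottomrule
\end{tabular}
\end{center}
The colored roots span the Cartan subalgebra, so $\eta=0$ and $\Psi$ is a Lagrange multiplier. We are left with
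\begin{equation}\label{single}
W=\sum_c\Tr U_c(\M_c),\qquad\sum_cX_c=0 .
\end{equation}
Here $\M_c=X_c$, except for one block of the form \eqref{five} in the $U(5)$ case.

All five cases occur. In a block $A_{k-1}$ we may take $t_j=\sum_{k\nmid n}a_ne^{2\pi ijn/k}w^{n/k}$ with any coefficients such that $a_1\ne0$. The identical vanishing of a root is a proper linear condition on these coefficients, so a generic choice gives an isolated singularity. By the Corollary none of these threefolds has a small resolution. The gauge rank determines the general section, just as the length does for simple flops \cite{KM}.

The homogeneous members are regular algebras of dimension three, of the kind studied in \cite{AS,Ste}. Two examples show how the threefold is identified.

\subsubsection*{Example 1: the $(A_3,E_6)$ threefold}

Take $P_c=x^3-\gamma_cw$ for $c=1,2,3$. Then $\lambda\propto w^{1/3}$, so only $\epsilon_6,\epsilon_9,\epsilon_{12}$ can be nonzero. The weights of the $\mathbf{27}$ are $t^{(c)}_i-t^{(c+1)}_j$, with $c$ taken modulo three. Their sixth and ninth power sums are
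\[
18\Big(\sum_c\gamma_c^2-10\sum_{c<c'}\gamma_c\gamma_{c'}\Big)w^2,\qquad
756\,(\gamma_1-\gamma_2)(\gamma_2-\gamma_3)(\gamma_3-\gamma_1)\,w^3 .
\]
They are nonzero multiples of $\epsilon_6$ and $\epsilon_9$. Both vanish at $\gamma=(1,1,10+6\sqrt3)$, and then $\epsilon_{12}\ne0$ because $\lambda\ne0$. Thus $x^2+y^3+z^4+w^4=0$ is probed by $U(3)$ with two adjoints and
\begin{equation}
W=\frac14\tr\left[X_1^4+X_2^4+\frac{3\sqrt3-5}{4}\,(X_1+X_2)^4\right].
\end{equation}

\subsubsection*{Example 2: a $U(5)$ theory}

Take $P=x^5-\gamma w$ for the block attached at its end, and $P=x^5-w$ for the block \eqref{five}. Then \eqref{single} becomes
\begin{equation}
W=\tr\left[\frac13Y^3+X_1^2Y^2+\frac12(X_1Y)^2+X_1^4Y+\frac{1+\gamma^{-1}}6X_1^6\right].
\end{equation}
Only $\epsilon_{20}$ and $\epsilon_{30}$ survive. For generic $\gamma$ the theory therefore probes $x^2+y^3+z^5+a\,yw^4+b\,w^6=0$, with constants $a,b$ depending on $\gamma$.

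\subsection{The $(A_{k-1},\mathcal G)$ threefolds}

Consider $f_{\mathcal G}(x,y,z)+w^k=0$, where $f_{\mathcal G}=0$ is the ADE surface of type $\mathcal G$, with Coxeter number $h$. Only the top Casimir is nonzero. So $\lambda=w^{k/h}\lambda_*$ for a constant vector $\lambda_*$ on which no root vanishes. Assume $k\ge h/\delta_{\max}$, so that Theorem~\ref{thm2} applies. If $h$ divides $k$, there is no monodromy and no node need be colored.

Otherwise there must be a block. By (A2), every block has Coxeter number $m=h/k$, so $m$ is an integer with $2\le m\le\delta_{\max}$. Let $a(m)$ be the number of Casimir degrees divisible by $m$. We use Springer's results on the $e^{2\pi i/m}$-eigenspaces of elements of a Weyl group \cite{Spr}. The maximal ones have dimension $a(m)$ and are all conjugate, and an eigenspace containing a regular vector is maximal.

It follows that this eigenspace of $\mathsf m$ has dimension $a(m)$. The same results, applied to a block, show that each block contributes one dimension. So there must be exactly $a(m)$ blocks.

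Conversely, suppose that a coloring has $a(m)$ blocks, all of Coxeter number $m$. The product of their Coxeter elements has a maximal eigenspace, which contains a translate of $\lambda_*$. For this translate (A1) holds. So does (A2), because its component along each block is nonzero.

It remains to count. For $D_n$ we need $2\lfloor n/2\rfloor$ pairwise non-adjacent nodes. This leaves one white node for even $n$ and two for odd $n$, and these must meet all $n$ edges. Hence $n=4$ or $5$. For $E_6$ we need $4A_1$ or $3A_2$, and both occur. For $E_7$ we need $7A_1$ or $3A_2$, and only the second occurs. For $E_8$ we need $8A_1$, $4A_2$, $2A_4$, or four blocks with $m=6$, and only $2A_4$ occurs.

For $k\ge h/\delta_{\max}$ and $h\nmid k$, a probe theory therefore exists in exactly six cases.
\begin{center}
\begin{tabular}{llc}
\toprule
threefold & equation & gauge group\\
\midrule
$(A_2,D_4)$ & $x^2+zy^2+z^3+w^3$ & $U(2)$\\
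$(A_3,D_5)$ & $x^2+zy^2+z^4+w^4$ & $U(2)^2$\\
$(A_3,E_6)$ & $x^2+y^3+z^4+w^4$ & $U(3)$\\
$(A_5,E_6)$ & $x^2+y^3+z^4+w^6$ & $U(2)^3$\\
$(A_5,E_7)$ & $x^2+y^3+yz^3+w^6$ & $U(3)^2$\\
$(A_5,E_8)$ & $x^2+y^3+z^5+w^6$ & $U(5)$\\
\bottomrule
\end{tabular}
\end{center}
The first line is the example of \cite{CMV}.

\section{Conclusions}\label{sec:concl}

We have given a closed-form superpotential for every isolated cDV singularity that has a probe theory, and a finite criterion for having one. The input is the spectral curve of each block, and no assumption about a center-of-mass scalar is needed. For a general choice of $w$, the only blocks that occur are $A_1,\dots,A_5$ and $D_4$.

On a non-resolvable threefold, every probe theory has a nontrivial Brauer class on the smooth locus. It is natural to read this class as a flat torsion B-field, as in orbifolds with discrete torsion \cite{Doug} and in the compact examples of \cite{KKSS}. We offer this as an interpretation only.

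Three questions remain open. The first is to derive \eqref{W} as the endpoint of the flow triggered by monopole operators on non-abelian nodes, perhaps by the methods of \cite{CGV,BG}. The second is to extend Theorem~\ref{thm2} to non-isolated singularities. The third is to describe a brane at a singularity that fails the criterion. Our result excludes single-trace quiver theories satisfying (P1) and (P2), but it does not exclude multi-trace or non-Lagrangian descriptions.

\appendix
\section{General sections and descent}\label{app}

\begin{proof}[Proof of Lemma~\ref{general}]
Write $X$ in versal form and consider the section $w=tz$. For general $t$ it is a deformation of $R/w$. So it is an ADE singularity of the same type or of smaller rank, and minimality excludes the latter. Below, $\operatorname{mult}$ is the multiplicity at the origin of a function of $(z,w)$. It equals the order in $z$ on this section.

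In type $A_{n-1}$ the equation is $xy=\prod(z-t_i)$. The product must have multiplicity $n$, so $\nu(t_i)\ge1$.

In type $D_n$ the equation is $x^2+z(y+\pi/z)^2=f/z$, where $f=\prod(z+t_i^2)$ and $\pi$ is the Pfaffian. A section of type D has no $yz$ term, so $\pi=O(z^2)$ on it. Its type is then $D_{\operatorname{mult}f}$. Hence $\operatorname{mult}f=n$ and $\nu(t_i)\ge\frac12$.

In type E the equation is $x^2+y^3+y\,f_1(z,w)+f_2(z,w)=0$. For $E_6,E_7,E_8$, the type of the section forces the multiplicities of $(f_1,f_2)$ to be at least $(3,4)$, $(3,5)$, $(4,5)$. In the grading where $\epsilon_d$ has weight $d$, the coordinate $z$ has weight $\delta_{\max}$, and $(f_1,f_2)$ have weights $(8,12)$, $(12,18)$, $(20,30)$. Each weight is at most $\delta_{\max}$ times the corresponding multiplicity. If $\epsilon_d$ multiplies $z^j$ in $f_i$, it follows that
\[
d\le\delta_{\max}(\operatorname{mult}f_i-j)\le\delta_{\max}\,\nu(\epsilon_d).
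\]
Now use \eqref{val}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{descent}]
Identify $C_1[s]=C_2[s]=C'$. The two deck transformations $\chi_1,\chi_2$ have order $N$ and fixed rings $C_1,C_2$. They act in the same way on $s$ and trivially on $C'/s$.

Let $\Gamma_n$ be the group of $\C[[s]]$-automorphisms of $C'$ that are trivial modulo $s^n$. Then $\chi_2^j\chi_1^{-j}$ is a cocycle of $\mathbb Z/N$ with values in $\Gamma_1$. The logarithm identifies $\Gamma_n$ with the derivations having image in $s^nC'$. So each $\Gamma_n/\Gamma_{n+1}$ is a complex vector space, on which a finite group has no first cohomology. We can therefore conjugate $\chi_2$ to $\chi_1$ order by order in $s$. The process converges by completeness, and its limit identifies the fixed rings.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{dimers} S.~Franco, A.~Hanany, K.~Kennaway, D.~Vegh and B.~Wecht, \emph{Brane dimers and quiver gauge theories}, hep-th/0504110.
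\bibitem{CKV} F.~Cachazo, S.~Katz and C.~Vafa, \emph{Geometric transitions and $\mathcal N=1$ quiver theories}, hep-th/0108120.
\bibitem{QB} A.~Quintero V\'elez and A.~Boer, \emph{Noncommutative resolutions of ADE fibered Calabi--Yau threefolds}, arXiv:0806.3177.
\bibitem{AM} P.~Aspinwall and D.~Morrison, \emph{Quivers from matrix factorizations}, arXiv:1005.1042.
\bibitem{Kar} J.~Karmazyn, \emph{The length classification of threefold flops via noncommutative algebras}, Adv.\ Math.\ 343 (2019), arXiv:1709.02720.
\bibitem{BW} G.~Brown and M.~Wemyss, \emph{The classification of smooth 3-fold flops}, arXiv:2610.31073.
\bibitem{VdB1} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math.\ J.\ 122 (2004) 423.
\bibitem{VdB3} M.~Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math.\ 21 (2015) 555.
\bibitem{CMV} A.~Collinucci, M.~Moleti and R.~Valandro, \emph{D2-brane probes of non-toric cDV threefolds via monopole superpotentials}, arXiv:2604.09428.
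\bibitem{Lus} G.~Lusztig, \emph{Quiver varieties and Weyl group actions}, Ann.\ Inst.\ Fourier 50 (2000) 461.
\bibitem{Maf} A.~Maffei, \emph{Quiver varieties of type A}, Comment.\ Math.\ Helv.\ 80 (2005) 1.
\bibitem{MVy} I.~Mirkovi\'c and M.~Vybornov, \emph{On quiver varieties and affine Grassmannians of type A}, C.\ R.\ Math.\ 336 (2003) 207.
\bibitem{HLL} M.~Herbst, C.~Lazaroiu and W.~Lerche, \emph{D-brane effective action and tachyon condensation in topological minimal models}, hep-th/0405138.
\bibitem{Tits} O.~Iyama and M.~Wemyss, \emph{Tits cone intersections and applications}, preprint.
\bibitem{BIRS} A.~Buan, O.~Iyama, I.~Reiten and D.~Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer.\ J.\ Math.\ 133 (2011) 835.
\bibitem{GN} S.~Goto and K.~Nishida, \emph{Towards a theory of Bass numbers with application to Gorenstein algebras}, Colloq.\ Math.\ 91 (2002) 191.
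\bibitem{IW} O.~Iyama and M.~Wemyss, \emph{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent.\ Math.\ 197 (2014) 521.
\bibitem{VdB2} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in The legacy of Niels Henrik Abel, Springer (2004), math/0211064.
\bibitem{VdB4} M.~Van den Bergh, \emph{Noncommutative crepant resolutions, an overview}, Proceedings of the ICM 2022.
\bibitem{KM} S.~Katz and D.~Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J.\ Algebraic Geom.\ 1 (1992) 449.
\bibitem{CS} H.~Cassens and P.~Slodowy, \emph{On Kleinian singularities and quivers}, Progr.\ Math.\ 162 (1998) 263.
\bibitem{CBH} W.~Crawley-Boevey and M.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math.\ J.\ 92 (1998) 605.
\bibitem{Pink} H.~Pinkham, \emph{Factorization of birational maps in dimension 3}, Proc.\ Sympos.\ Pure Math.\ 40 (1983) 343.
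\bibitem{Reid} M.~Reid, \emph{Minimal models of canonical 3-folds}, Adv.\ Stud.\ Pure Math.\ 1 (1983) 131.
\bibitem{Wem} M.~Wemyss, \emph{Flops and clusters in the homological minimal model programme}, Invent.\ Math.\ 211 (2018) 435.
\bibitem{AS} M.~Artin and W.~Schelter, \emph{Graded algebras of global dimension 3}, Adv.\ Math.\ 66 (1987) 171.
\bibitem{Ste} D.~Stephenson, \emph{Artin--Schelter regular algebras of global dimension three}, J.\ Algebra 183 (1996) 55.
\bibitem{Spr} T.~Springer, \emph{Regular elements of finite reflection groups}, Invent.\ Math.\ 25 (1974) 159.
\bibitem{Doug} M.~Douglas, \emph{D-branes and discrete torsion}, hep-th/9807235.
\bibitem{KKSS} S.~Katz, A.~Klemm, T.~Schimannek and E.~Sharpe, \emph{Topological strings on non-commutative resolutions}, arXiv:2212.08655.
\bibitem{CGV} A.~Collinucci, S.~Giacomelli and R.~Valandro, \emph{T-branes, monopoles and S-duality}, arXiv:1703.09238.
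\bibitem{BG} S.~Benvenuti and S.~Giacomelli, \emph{Abelianization and sequential confinement in $2+1$ dimensions}, arXiv:1706.04949.
\end{thebibliography}

\end{document}
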